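\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dop}{\mathrm{D}}
\newcommand{\Pop}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\hx}{\widehat{x}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Ho}[1]{\textup{(H$_0$#1)}}
\newcommand{\He}[1]{\textup{(H$_\ep$#1)}}

\title{Persistence of hyperbolic solutions of ODE's under\\
functional perturbations: A short proof}
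\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gimeno, de la Llave, and Yang proved that a uniformly hyperbolic solution of an
ODE survives, up to a change of time, small perturbations that may involve
state-dependent delays, advances, and the derivative of the unknown. Their
theorem includes local uniqueness and a-posteriori estimates.

We give a short proof of all these conclusions. The perturbation is frozen to a
given forcing, and the forced ODE is solved in its own time variable by one
contraction estimate for continuous functions. Regularity is then read off from
the ODE, and Schauder's theorem is applied to the forcing.

The argument needs one derivative less of the vector field. We also show that a
continuity property, which the original existence proof uses but its statement
does not list, cannot be dropped.
\end{abstract}

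{\footnotesize
\emph{Mathematics Subject Classification.} 34K05, 34K19, 34D09, 37C50.

\textbf{Keywords:} Functional Differential Equations; Uniformly Hyperbolic
Orbit; Shadowing; Neutral Equations.
}

\tableofcontents

\section{Introduction}

This paper is about solutions $x\colon\R\to\R^n$ of
\begin{equation}\label{model}
 \dot x(t)=f(x(t))+\ep P(t,x_t,\ep,\mu),
 \qquad x_t(s)=x(t+s),\quad |s|\le h,
\end{equation}
that follow a hyperbolic solution $x_0$ of the ODE $\dot x=f(x)$. The parameter
$\mu$ is fixed, and we abbreviate $\Pop[x](t)=P(t,x_t,\ep,\mu)$. Typical
perturbations are $x(t+\tau(x(t)))$, with $\tau$ of either sign, and
$\dot x(t-1)$. For such terms \eqref{model} need not define an evolution, and
$\Pop$ may lose a derivative.

Gimeno, de la Llave, and Yang \cite[Theorem~4.8]{GLY25} showed that $x_0$
nevertheless persists, and applied this to the Wheeler--Feynman equations of
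electrodynamics. Our purpose is to give a simpler proof of their theorem.

\subsection{Informal main results}

\begin{thm}[informal result]
Let $x_0$ be a uniformly hyperbolic solution of a sufficiently smooth ODE.
Suppose that $\Pop$ takes bounded sets of $C^{\ell+1+\Lip}$ to bounded sets of
$C^{\ell+\Lip}$, continuously for locally uniform convergence. Then, for small
$\ep$, equation \eqref{model} has a solution
\[
 x=(x_0+\hx)\circ\phi,\qquad \hx\in C^{\ell+1+\Lip},\quad
 \dot\phi\in C^{\ell+\Lip},
\]
with $\hx$ and $\dot\phi-1$ uniformly of order $\ep$. If $h<\infty$ and $P$ is
Lipschitz for the $C^1$ norm on bounded sets, the normalized pair $(\phi,\hx)$
is locally unique. Its distance to an approximate solution is then controlled by
the error of that approximation.
\end{thm}

The precise statement is Theorem~\ref{main}. The proof in \cite{GLY25} treats
hyperbolicity, regularity, and the functional term together, through one
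operator written in the time $\rho=\phi(t)$ of the unperturbed orbit. We treat
them one after the other.

\begin{enumerate}
\item We replace $\ep\Pop[x]$ by a given small function $p(t)$ and solve
$\dot x=f(x)+p(t)$ near $x_0$. Hyperbolicity is used only here, and all the
unknowns are merely continuous.
\item The solution $x_p$ satisfies an ODE, so it has one derivative more than
$p$. This is the derivative that $\Pop$ may lose.
\item Hence $p\mapsto\ep\Pop[x_p]$ preserves a ball of $C^{\ell+\Lip}$, and
Schauder's theorem gives a solution. The estimate of the first step also gives
uniqueness and the a-posteriori bounds.
\end{enumerate}

\begin{rmk}[on what is simplified]
No higher derivative of a fixed point operator is estimated. This removes the
order-by-order choice of radii in \cite[\S5.3]{GLY25}. Moreover, our unknowns
are functions of $t$, so that only \emph{known} functions are composed with
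$\phi$ in the contraction, and two values of $\Pop$ are always compared at the
same time. This removes the Lipschitz estimates for inverse flows, for flows
composed with inverse flows, and for reparametrized history segments in
\cite[\S5.4]{GLY25}. No lemma of \cite{GLY25} and no shadowing or invariant
manifold theorem is used.
\end{rmk}

\begin{rmk}[on continuity]
The existence part of \cite[Theorem~4.8]{GLY25} lists only bounds on $\Pop$. Its
proof also uses that the fixed point operator has a closed graph in a low
regularity topology \cite[\S5.1]{GLY25}. We list the corresponding continuity of
$\Pop$ as hypothesis \He0. Without it the existence claim is false, even for
$P$ of class $C^\infty$; see Section~\ref{sec.further}. It holds automatically
under the hypotheses for uniqueness.
\end{rmk}

\begin{rmk}[on previous works]
The form of the solution, its normalization, and the choice of an exponential
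weight are taken from \cite{GLY25}. So is the idea of combining bounds in high
regularity with estimates in low regularity, which is credited there to Lanford
\cite{Lan73}. Periodic orbits were treated earlier in \cite{YGL22}. For
equations that do define an evolution, see the persistence results of
\cite{LW95,WZ05}.

Our first step is a version of the shadowing lemma for flows
\cite{Ano69,CKP95,Pal00}. We prove it by Perron's method \cite{Per29} along an
unknown base curve, as in Henry \cite[Chapter~9]{Hen81}, Sakamoto \cite{Sak90},
and Eldering \cite{Eld12}, with the weighted norms of center manifold theory
\cite{VvG87}. Freezing a term before applying Schauder's theorem is also a
classical device. The contribution here is the reduction of the theorem of
\cite{GLY25} to these elements.
\end{rmk}

\subsection{Organization of the Paper}

Section~\ref{sec.ode} recalls hyperbolicity and the Green function.
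Section~\ref{sec.construction} turns the forced ODE into a fixed point equation.
The theorem is stated in Section~\ref{sec.formulation} and proved in
Section~\ref{sec.proof}. Section~\ref{sec.further}, which the proof does not
use, contains the example on continuity.

\section{The unperturbed ODE}\label{sec.ode}

Let $x_0\colon\R\to\R^n$ solve the ODE, and let $V$ be the
$\delta$-neighborhood of its orbit. We write $\rho$ for the time along $x_0$ and
a prime for $d/d\rho$. Put
\[
 f_0=f\circ x_0=x_0',\qquad A=\dop f\circ x_0 .
\]
Throughout, $f$ and $\dop f$ are bounded and Lipschitz on $V$, and
$\inf|f_0|>0$. Let $U(\rho;\nu)$ be the fundamental matrix of $z'=Az$ with
$U(\nu;\nu)=I$.

\subsection{Uniformly hyperbolic solutions}

\begin{dfn}\label{dfn.hyp}
The solution $x_0$ is \emph{uniformly hyperbolic} if there is a $U$-invariant
splitting $\R^n=E^c_\rho\oplus E^s_\rho\oplus E^u_\rho$, with
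$E^c_\rho=\R f_0(\rho)$ and uniformly bounded projections $\Pi^\sigma_\rho$,
and there are $C_U,\lambda_s,\lambda_u>0$ such that
\[
 \bigl|U(\rho;\nu)|_{E^s_\nu}\bigr|\le C_Ue^{-\lambda_s(\rho-\nu)}
 \quad(\rho\ge\nu),\qquad
 \bigl|U(\rho;\nu)|_{E^u_\nu}\bigr|\le C_Ue^{-\lambda_u(\nu-\rho)}
 \quad(\rho\le\nu).
\]
We set $\lambda=\min\{\lambda_s,\lambda_u\}$.
\end{dfn}

Write $\Pi^c=f_0\gamma$, where $\gamma(\rho)$ is a row vector. It is bounded,
satisfies $\gamma f_0=1$, and has kernel $E^s\oplus E^u$. Invariance means
$\Pi^\sigma_\rho=U(\rho;0)\Pi^\sigma_0U(0;\rho)$. Together with $f_0'=Af_0$,
this gives
\begin{equation}\label{adjoint}
 (\Pi^\sigma)'=A\Pi^\sigma-\Pi^\sigma A,\qquad \gamma'=-\gamma A .
\end{equation}
In particular, $f_0$, $A$, $\gamma$, and $\Pi^\sigma$ are bounded and Lipschitz.

\subsection{The Green function}

Let $G(\rho,\nu)=U(\rho;\nu)\Pi^s_\nu$ for $\rho>\nu$, and
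$G(\rho,\nu)=-U(\rho;\nu)\Pi^u_\nu$ for $\rho<\nu$. Off the diagonal,
$\partial_\rho G=A(\rho)G$ and $\partial_\nu G=-GA(\nu)$, so
\begin{equation}\label{green}
 |G|+|\partial_\rho G|+|\partial_\nu G|\le Ce^{-\lambda|\rho-\nu|}.
\end{equation}
Fix $0<r\le\min\{1/2,\delta/2\}$. A \emph{clock} is a $C^1$ function
$\phi\colon\R\to\R$ with $\phi(0)=0$ and $|\dot\phi-1|\le r$.

\begin{lem}\label{lem.green}
Let $\phi$ be a clock and let $g$ be bounded and continuous. Then
\[
 (G_\phi g)(t)=\int_\R G(\phi(t),\phi(s))\,g(s)\,ds
\]
is the only bounded solution $y$ of
\begin{equation}\label{linear}
 \dot y=\dot\phi\,A(\phi)y+(I-\Pi^c_\phi)g,\qquad \gamma(\phi)y=0 .
\end{equation}
\end{lem}

\begin{proof}
The integral is bounded by \eqref{green} and takes values in
$\ker\gamma(\phi(t))$. Splitting it at $s=t$ and differentiating gives
\eqref{linear}. The difference of two solutions is $U(\phi(t);0)z$ with
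$z\in E^s_0\oplus E^u_0$. If it is bounded, then
$\Pi^u_0z=U(0;\rho)\Pi^u_\rho\,U(\rho;0)z\to0$ as $\rho\to+\infty$. Likewise
$\Pi^s_0z=0$, by letting $\rho\to-\infty$.
\end{proof}

\section{Construction of perturbative solutions}\label{sec.construction}

In this section $p$ is a given bounded continuous function, and the equation is
\begin{equation}\label{forced}
 \dot x=f(x)+p(t).
\end{equation}

\subsection{Form of the correction}

Let $\Z$ be the set of continuous maps $\xi=(\alpha,y)\colon\R\to\R\times\R^n$
with $|\alpha|\le r$ and $|y|\le r$. Each $\xi\in\Z$ determines a clock and a
curve in $V$,
\[
 \phi(t)=t+\int_0^t\alpha(s)\,ds,\qquad x=x_0\circ\phi+y .
\]
We look for solutions with the normalization $\gamma(\phi)y=0$, that is,
$y(t)\in E^s_{\phi(t)}\oplus E^u_{\phi(t)}$.

\subsection{Formulation of the functional equation}

For $\xi\in\Z$ define
\begin{equation}\label{T}
 g=f(x)-f_0(\phi)-\dot\phi\,A(\phi)y+p,\qquad
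 T_p\xi=\bigl(\gamma(\phi)g,\;G_\phi g\bigr).
\end{equation}

\begin{lem}\label{lem.equiv}
We have $T_p\xi=\xi$ if and only if $\gamma(\phi)y=0$ and $x$ is a $C^1$
solution of \eqref{forced}.
\end{lem}

\begin{proof}
Under either condition, $y$ is $C^1$ and $\gamma(\phi)y=0$. Since
$\dot x=(1+\alpha)f_0(\phi)+\dot y$, equation \eqref{forced} reads
\[
 \alpha f_0(\phi)+\bigl[\dot y-\dot\phi\,A(\phi)y\bigr]=g .
\]
By \eqref{adjoint}, $\gamma(\phi)$ applied to the bracket equals
$\frac{d}{dt}(\gamma(\phi)y)=0$. So the equation splits into
$\alpha=\gamma(\phi)g$ and \eqref{linear}. Now apply Lemma~\ref{lem.green}.
\end{proof}

\section{Precise formulation}\label{sec.formulation}

\subsection{The spaces considered}

For $k\ge0$, the space $C^{k+\Lip}$ consists of the functions whose derivatives
of orders $0,\dots,k$ are bounded and whose $k$-th derivative is Lipschitz. Its
norm $\|\cdot\|_{k+\Lip}$ is the largest of these bounds and the Lipschitz
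constant. By $C^{-1+\Lip}$ we mean the bounded continuous functions. We also use
$\|u\|_\eta=\sup_{\rho\in\R}e^{-\eta|\rho|}|u(\rho)|$.

The class $C^{k+\Lip}$ is preserved by products and by reciprocals of functions
bounded away from zero. For a $C^1$ curve $u$ and $k\ge0$,
\begin{align}
 F\in C^{k+\Lip},\quad \dot u\in C^{k-1+\Lip}
   &\quad\Longrightarrow\quad F\circ u\in C^{k+\Lip},\label{chain}\\
 F,p\in C^{k+\Lip},\quad \dot u=F\circ u+p
   &\quad\Longrightarrow\quad \dot u\in C^{k+\Lip}.\label{boot}
\end{align}
The first implication is the chain rule, and the second follows from it by
induction. In each case the norm of the result is bounded in terms of the data.

Fix an integer $\ell\ge0$. Let $\U_R$ be the set of curves $u\colon\R\to V$ with
$\|\dot u\|_{\ell+\Lip}\le R$. Let $\X_{r,R}$ be the set of triples
$v=(X,\hx^s,\hx^u)$, with $X$ scalar and $\hx^s,\hx^u$ vector functions of
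$\rho$, such that, writing $\hx=\hx^s+\hx^u$,
\[
 |X-1|\le r,\qquad |\hx|\le r,\qquad
 \|X\|_{\ell+\Lip},\ \|\hx^s\|_{\ell+1+\Lip},\ \|\hx^u\|_{\ell+1+\Lip}\le R .
\]
A triple is \emph{normalized} if $\hx^\sigma(\rho)\in E^\sigma_\rho$ for
$\sigma=s,u$. Every triple determines a clock $\phi$, an element $\xi\in\Z$, and
a curve $x$ by
\begin{equation}\label{dictionary}
 \dot\phi=X\circ\phi,\quad\phi(0)=0,\qquad
 \xi=(\dot\phi-1,\ \hx\circ\phi),\qquad x=(x_0+\hx)\circ\phi .
\end{equation}
If $f\in C^{\ell+\Lip}(V)$, then \eqref{chain} and \eqref{boot} show that
$\dot\phi\in C^{\ell+\Lip}$, and that $x\in\U_{R'}$ for some $R'\ge R$
independent of $v\in\X_{r,R}$.

\subsection{The operator}

The a-posteriori estimates of \cite{GLY25} are expressed through an operator
$\Gamma=(\Gamma_c,\Gamma_s,\Gamma_u)$. We need it only to state them. With
\[
 q=f(x_0+\hx)-f_0-XA\hx+\ep\Pop[x]\circ\phi^{-1},
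\]
it is given by $\Gamma_c[v]=1+\gamma q$ and
\[
 \Gamma_s[v](\rho)=\int_{-\infty}^\rho G(\rho,\nu)\frac{q(\nu)}{X(\nu)}\,d\nu,
 \qquad
 \Gamma_u[v](\rho)=\int_\rho^{\infty} G(\rho,\nu)\frac{q(\nu)}{X(\nu)}\,d\nu .
\]
The \emph{errors} of $v$ are $(\ee_c,\ee_s,\ee_u)=\Gamma[v]-v$, and their size
is
\[
 E_\eta=\|\ee_c\|_\eta+\|\ee_s\|_\eta+\|\ee_u\|_\eta
        +\|\dop\ee_s\|_\eta+\|\dop\ee_u\|_\eta .
\]
For $p=\ep\Pop[x]$, the function $q\circ\phi$ is the $g$ of \eqref{T}. The
substitution $\nu=\phi(s)$ therefore gives
\begin{equation}\label{bridge}
 T_p\xi-\xi=(\ee_c,\ \ee_s+\ee_u)\circ\phi .
\end{equation}
Note that $\Gamma_\sigma[v]$ takes values in $E^\sigma$ for $\sigma=s,u$. By
\eqref{bridge} and Lemma~\ref{lem.equiv}, $v$ is a fixed point of $\Gamma$ if
and only if it is normalized and its curve solves \eqref{model}.

\subsection{The main results}

The hypotheses on the ODE are:
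\begin{itemize}
\item[\Ho1] $x_0$ is uniformly hyperbolic.
\item[\Ho2] $f\in C^{\ell+1+\Lip}(V)$ and $\inf|f\circ x_0|>0$.
\end{itemize}
Each hypothesis on the perturbation is required for every $R>0$ and
$\ep\in(0,1)$, with constants independent of $\ep$:
\begin{itemize}
\item[\He0] If $u_k,u\in\U_R$ and $u_k\to u$ locally uniformly, then
$\Pop[u_k]\to\Pop[u]$ pointwise.
\item[\He1] $\|\Pop[u]\|_{\ell+\Lip}\le B(R)$ for all $u\in\U_R$.
\item[\He2] $h<\infty$, and
$|\Pop[u](t)-\Pop[\tilde u](t)|\le L(R)\,\|u_t-\tilde u_t\|_{C^1([-h,h])}$ for
all $u,\tilde u\in\U_R$ and $t\in\R$.
\end{itemize}
Condition \He2 implies \He0. Indeed, the $\dot u_k$ are uniformly Lipschitz, so
they also converge locally uniformly.

\begin{thm}\label{main}
Assume \Ho1, \Ho2, and \He1, and let $0<\eta<\lambda$. There is $r_0>0$ such
that the following hold for every $r\in(0,r_0]$.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
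\item \emph{Existence.} Assume \He0; here $h=\infty$ is allowed. There are
$R_0,\ep_0>0$ such that for each $\ep\in(0,\ep_0)$ there is a normalized triple
$v=(X,\hx^s,\hx^u)\in\X_{r,R_0}$ whose curve $x=(x_0+\hx)\circ\phi$ solves
\eqref{model}. In particular, $\dot\phi,\dot x\in C^{\ell+\Lip}$ and
$\hx\in C^{\ell+1+\Lip}$. Moreover, $\|X-1\|_{C^0}+\|\hx\|_{C^0}=O(\ep)$.

\item \emph{Local uniqueness.} Assume \He2, and let $R\ge R_0$. There is
$\ep_0'\in(0,\ep_0]$ such that, for $\ep\in(0,\ep_0')$, $v$ is the only
normalized triple in $\X_{r,R}$ whose curve solves \eqref{model}.

\item \emph{A-posteriori estimates.} In the setting of \textup{(ii)}, let
$v_{(0)}=(X_{(0)},\hx^s_{(0)},\hx^u_{(0)})\in\X_{r,R}$ be any initial guess,
with errors of size $E_\eta$. Let $(u,k)$ be one of
\[
 (X-X_{(0)},\ \ell),\qquad (\hx^s-\hx^s_{(0)},\ \ell+1),\qquad
 (\hx^u-\hx^u_{(0)},\ \ell+1).
\]
Then, for $0\le j\le k$ and every bounded interval $[a,b]$,
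\[
 \|u|_{[a,b]}\|_{C^j}\le\mathfrak c_{a,b}\,E_\eta^{\frac{k+1-j}{k+1}},
 \qquad\text{and}\qquad
 \|\dop^ju\|_\eta\le\mathfrak c\,E_\eta^{\frac1{j+1}}
 \quad\text{if }E_\eta\le1 .
\]
The constants do not depend on $\ep$ or on $v_{(0)}$.
\end{enumerate}
\end{thm}

\begin{rmk}[on the comparison with the original statement]
The function spaces of \cite{GLY25} consist of bounded functions. For a bounded
orbit, $\U_R$ is bounded in $C^{\ell+1+\Lip}$. So our \He1 and \He2 follow from
the hypotheses with those names in \cite{GLY25}, and the solution $x$ lies in
$C^{\ell+1+\Lip}$. As in the proof given there, the Lipschitz constants are
understood to be uniform on bounded sets.

Uniqueness and initial guesses in \cite{GLY25} refer to a product of balls with
small $C^0$ radii, and such a product lies in some $\X_{r,R}$. The range of
$\eta$ is the same. Finally, $f$ is assumed there to be $C^{\ell+2+\Lip}$, and
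the last estimate is stated on a half line.
\end{rmk}

\section{Main ingredients of the proofs}\label{sec.proof}

Besides the contraction principle and the Arzel\`a--Ascoli theorem, we use two
classical results. The first is Schauder's theorem \cite[Theorem~11.1]{GT01}: a
continuous self-map of a nonempty compact convex subset of a Banach space has a
fixed point. The second is the interpolation inequality \cite{Nir59}: on an
interval $J$ of length one,
\begin{equation}\label{interp}
 \|u\|_{C^j(J)}\le C_k\,\|u\|_{C^0(J)}^{1-\frac j{k+1}}\,
 \|u\|_{C^{k+\Lip}(J)}^{\frac j{k+1}},\qquad 0\le j\le k .
\end{equation}

The letter $C$ denotes constants that depend only on $\ell$, $\eta$, and the
bounds in \Ho1 and \Ho2. In particular, they do not depend on $r$. We take $r_0$
so small that
\begin{equation}\label{gap}
 (1-r)\lambda-(1+r)\eta\ge\tfrac12(\lambda-\eta)\qquad\text{for }r\le r_0,
\end{equation}
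and we will reduce it twice more.

\subsection{Low regularity contraction}

Two clocks can drift apart linearly, so we measure differences with a weight.
Let $w=e^{\eta|\omega|}$, where $\omega$ is any clock. Then
\begin{equation}\label{weight}
 w\ge1,\qquad w(s)\le e^{(1+r)\eta|t-s|}w(t),\qquad
 \Bigl|\int_0^tw(s)\,ds\Bigr|\le\frac2\eta\,w(t).
\end{equation}
The last inequality follows from $w\le2\dot\omega w$. Put
$\|u\|_w=\sup|u|/w$ and, for $\xi=(\alpha,y)$,
\[
 \|\xi\|_w=\|\alpha\|_w+\|y\|_w,\qquad
 \|\xi\|_{1,w}=\|\xi\|_w+\|\dot y\|_w .
\]
Objects associated with $\tilde\xi$ and $\tilde p$ carry a tilde. By
\eqref{weight},
\begin{equation}\label{curves}
 \|\phi-\tilde\phi\|_w+\|x-\tilde x\|_w\le C\|\xi-\tilde\xi\|_w,\qquad
 \|\dot x-\dot{\tilde x}\|_w\le C\|\xi-\tilde\xi\|_{1,w}.
\end{equation}
The second bound, for $y$ and $\tilde y$ of class $C^1$, comes from
$\dot x=(1+\alpha)f_0(\phi)+\dot y$.

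\begin{lem}\label{lem.key}
Let $\xi,\tilde\xi\in\Z$, and let $p,\tilde p$ be continuous with
$|p|,|\tilde p|\le r^2$. Then
\begin{align}
 \|T_p\xi\|_{C^0}&\le C\bigl(r\|y\|_{C^0}+\|p\|_{C^0}\bigr),\label{size}\\
 \|T_p\xi-T_{\tilde p}\tilde\xi\|_{1,w}
 &\le C\bigl(r\|\xi-\tilde\xi\|_w+\|p-\tilde p\|_w\bigr).\label{lip}
\end{align}
\end{lem}

\begin{proof}
Put $m=r\|\xi-\tilde\xi\|_w+\|p-\tilde p\|_w$ and $\theta=\phi-\tilde\phi$. By
\eqref{curves}, $r\|\theta\|_w\le Cm$. Write $g=My+p$, where
\[
 M=\int_0^1\dop f\bigl(x_0(\phi)+\tau y\bigr)\,d\tau-(1+\alpha)A(\phi).
\]
The map $(\rho,y)\mapsto\dop f(x_0(\rho)+y)$ is bounded and Lipschitz on
$\R\times\{|y|\le r\}$, and equals $A(\rho)$ at $y=0$. Hence $|M|\le Cr$ and
$r\|M-\tilde M\|_w\le Cm$. It follows that
\[
 |g|\le Cr|y|+|p|\le Cr^2,\qquad \|g-\tilde g\|_w\le Cm .
\]
With \eqref{green}, the first bound gives \eqref{size}. Since $\gamma$ is
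bounded and Lipschitz,
\[
 \|\gamma(\phi)g-\gamma(\tilde\phi)\tilde g\|_w
 \le C\|g-\tilde g\|_w+Cr^2\|\theta\|_w\le Cm .
\]

Next let $Y=G_\phi g$. A convex combination of clocks is a clock. So, for
$t\ne s$, the segment from $(\phi(t),\phi(s))$ to
$(\tilde\phi(t),\tilde\phi(s))$ stays in the region
$|\rho-\nu|\ge(1-r)|t-s|$. By \eqref{green} and the mean value theorem,
\[
 \bigl|G(\phi(t),\phi(s))-G(\tilde\phi(t),\tilde\phi(s))\bigr|
 \le Ce^{-(1-r)\lambda|t-s|}\bigl(|\theta(t)|+|\theta(s)|\bigr).
\]
Using the bounds on $g$ and $g-\tilde g$, and then \eqref{weight} and
\eqref{gap}, we get
\[
 |Y(t)-\tilde Y(t)|
 \le Cm\int_\R e^{-(1-r)\lambda|t-s|}\bigl(w(t)+w(s)\bigr)\,ds\le Cm\,w(t).
\]
Finally, $\dot Y=(1+\alpha)A(\phi)Y+(I-\Pi^c_\phi)g$ by Lemma~\ref{lem.green},
and $|Y|,|g|\le Cr^2$. Subtracting the same formula for $\tilde Y$ gives
$\|\dot Y-\dot{\tilde Y}\|_w\le Cm$.
\end{proof}

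Reduce $r_0$ so that $Cr_0\le1/2$ for the constant of Lemma~\ref{lem.key}. For
$|p|\le r^2$, the map $T_p$ then sends $\Z$ to itself and is a contraction with
rate $1/2$. The set $\Z$ is complete for $\|\cdot\|_w$, so $T_p$ has a unique
fixed point $\xi_p\in\Z$. By Lemma~\ref{lem.equiv}, its curve $x_p$ solves
\eqref{forced}. From \eqref{size} and \eqref{lip},
\begin{equation}\label{solmap}
 \|\xi_p\|_{C^0}\le C\|p\|_{C^0},\qquad
 \|\xi_p-\xi_{\tilde p}\|_w\le C\|p-\tilde p\|_w .
\end{equation}

\subsection{Propagated bounds and existence}

Let $\K=\{p:\|p\|_{\ell+\Lip}\le r^2\}$.

\begin{lem}\label{lem.reg}
There is $R_0$ such that, for every $p\in\K$, we have $x_p\in\U_{R_0}$ and
$\xi_p$ comes, through \eqref{dictionary}, from a normalized triple in
$\X_{r,R_0}$.
\end{lem}

\begin{proof}
All bounds below are uniform in $p\in\K$. By \eqref{boot} and \eqref{chain},
$f_0$ and $A$ are in $C^{\ell+\Lip}$. Induction in \eqref{adjoint} then shows
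that $\gamma$ and $\Pi^\sigma$ are in $C^{\ell+1+\Lip}$.

Since $x=x_p$ solves \eqref{forced}, we have $\dot x\in C^{\ell+\Lip}$ by
\eqref{boot}. Differentiating $\gamma(\phi)(x-x_0(\phi))=0$ gives
\[
 \dot\phi=\frac{\gamma(\phi)\dot x}{1+\gamma(\phi)A(\phi)y},\qquad
 \dot y=\dot x-\dot\phi\,f_0(\phi).
\]
We reduce $r_0$ so that the denominator is at least $1/2$. Suppose that
$\dot\phi\in C^{k-1+\Lip}$ with $0\le k\le\ell$, as is true for $k=0$. The
second formula gives $y\in C^{k+\Lip}$, and then the first gives
$\dot\phi\in C^{k+\Lip}$. Hence $\dot\phi\in C^{\ell+\Lip}$ and
$y\in C^{\ell+1+\Lip}$.

Finally, $(\phi^{-1})'=(1/\dot\phi)\circ\phi^{-1}$ is in $C^{\ell+\Lip}$ by
\eqref{boot}. By \eqref{chain}, the functions $X=\dot\phi\circ\phi^{-1}$ and
$\hx^\sigma=\Pi^\sigma(y\circ\phi^{-1})$ form the required triple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,\textup{(i)}]
Choose $\ep_0\in(0,1)$ with $\ep_0B(R_0)\le r^2$. For $\ep<\ep_0$, the map
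\[
 \Phi(p)=\ep\Pop[x_p]
\]
sends $\K$ to itself, by Lemma~\ref{lem.reg} and \He1. The set $\K$ is convex.
Its elements are uniformly bounded and uniformly Lipschitz, so on $\K$
pointwise convergence is the same as convergence in $\|\cdot\|_\eta$. By the
Arzel\`a--Ascoli theorem, $\K$ is compact for this norm.

If $p_k\to p$ in $\K$, then $x_{p_k}\to x_p$ locally uniformly, by
\eqref{solmap} and \eqref{curves} with $w=e^{\eta|t|}$. So $\Phi$ is continuous,
by \He0. Schauder's theorem gives $p\in\K$ with $p=\ep\Pop[x_p]$, and $x_p$
solves \eqref{model}. Lemma~\ref{lem.reg} provides the triple, and
\eqref{solmap} gives the $O(\ep)$ bound.
\end{proof}

\subsection{Uniqueness and a-posteriori results}

\begin{proof}[Proof of Theorem~\ref{main}\,\textup{(ii)} and \textup{(iii)}]
Let $p$, $\xi=\xi_p$, $\phi$, $x$, and $v$ be those just constructed. Let
$\tilde\phi$, $\tilde\xi$, $\tilde x$ be given by \eqref{dictionary} for the
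guess $v_{(0)}$, and put $\tilde p=\ep\Pop[\tilde x]$. Both curves lie in
$\U_{R'}$. By \He1, $|\tilde p|\le r^2$ if $\ep_0'$ is small.

Use the weight $w=e^{\eta|\tilde\phi|}$, and let
$\Delta=\|\xi-\tilde\xi\|_{1,w}$, which is finite. For this weight,
\eqref{bridge} gives
\[
 \|T_{\tilde p}\tilde\xi-\tilde\xi\|_{1,w}\le2E_\eta .
\]
By \He2, \eqref{curves}, and \eqref{weight}, we have
$\|p-\tilde p\|_w\le\ep\,CL(R')e^{2\eta h}\Delta$. Since $\xi=T_p\xi$, the
estimate \eqref{lip} yields
\[
 \Delta\le\|T_p\xi-T_{\tilde p}\tilde\xi\|_{1,w}+2E_\eta
 \le\Bigl(\tfrac12+\ep\,CL(R')e^{2\eta h}\Bigr)\Delta+2E_\eta .
\]
Hence $\Delta\le8E_\eta$ if $\ep_0'$ is small.

We now return to the variable $\rho$. In the rest of the proof, $\mathfrak c$
denotes constants that may also depend on $R$. Let $F$ be $X$ or $\hx$, and let
$F_{(0)}$ be its guess. At $\rho=\tilde\phi(t)$,
\[
 |F(\rho)-F_{(0)}(\rho)|
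 \le\Lip(F)\,|\tilde\phi(t)-\phi(t)|
   +|F(\phi(t))-F_{(0)}(\tilde\phi(t))|
 \le\mathfrak c\,\Delta\,w(t)=\mathfrak c\,\Delta\,e^{\eta|\rho|}.
\]
For $\sigma=s,u$, the function $\hx^\sigma_{(0)}+\ee_\sigma=
\Gamma_\sigma[v_{(0)}]$ takes values in $E^\sigma$. Therefore
\[
 \hx^\sigma-\hx^\sigma_{(0)}
 =\Pi^\sigma\bigl(\hx-\hx_{(0)}-\ee_s-\ee_u\bigr)+\ee_\sigma .
\]
Thus each of the three differences $u$ in (iii) satisfies
$\|u\|_\eta\le\mathfrak cE_\eta$. A normalized triple whose curve solves
\eqref{model} has $E_\eta=0$, so this proves (ii).

We also have $\|u\|_{k+\Lip}\le2R$. Inequality \eqref{interp} on
$J=[\rho,\rho+1]$ gives
\[
 \|u\|_{C^j([\rho,\rho+1])}\le
 \mathfrak c\,\bigl(e^{\eta|\rho|}E_\eta\bigr)^{\beta},
 \qquad\beta=\frac{k+1-j}{k+1},\quad\rho\in\R .
\]
Taking $\rho\in[a,b]$ gives the first estimate of (iii). The second follows
because $\frac1{j+1}\le\beta\le1$ for $0\le j\le k$.
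\end{proof}

\section{Further results}\label{sec.further}

We close by showing that \He0 cannot be replaced by smoothness of $P$ on its
Banach space of history segments.

\begin{pro}
Let $\ell=0$, $h=1$, and $n=3$. There are an ODE satisfying \Ho1 and \Ho2, and a
$C^\infty$ map $P$ on $\R\times C^{1+\Lip}([-1,1],\R^3)\times(0,1)$, with the
following properties. The norm $\|\Pop[u]\|_{0+\Lip}$ is bounded uniformly in
$u$ and $\ep$, and \eqref{model} has no $C^{1+\Lip}$ solution for any
$\ep\in(0,1)$.
\end{pro}

\begin{proof}
On $\mathbb C\times\R$ take $\dot\zeta=(1+i-|\zeta|^2)\zeta$, $\dot z=z$, with
the hyperbolic periodic solution $x_0(t)=(e^{it},0)$. Let $\chi\not\equiv0$ be
smooth and supported in $[-\frac12,\frac12]$, with $0\le\chi\le1$. Put
\[
 g_\theta(t)=\theta\,\chi(t)\sin(t/\theta),\qquad0<\theta\le1 .
\]
These functions are bounded in $C^{0+\Lip}$. The integral
$\int\chi\dot g_\theta^2$ is positive and continuous in $\theta$, and it tends
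to $\frac12\int\chi^3$ as $\theta\to0$. So it has a lower bound $\kappa>0$.
Choose a smooth $H\ge0$ with $H(0)>0$ and $H=0$ on $[\kappa,\infty)$. For
Lipschitz $g$ define
\[
 \Theta(g)=\tanh\Bigl(\int\chi g^2+H\Bigl(\int\chi\dot g^2\Bigr)\Bigr).
\]
If the first integral vanishes, so does the second. Hence $0<\Theta(g)<1$.

For $u=(\zeta,z)$, set $\Pop[u]=(0,g_{\Theta(g)})$, where $g=(\dot z-z)/\ep$.
This vanishes for $|t|\ge\frac12$, while for $|t|\le\frac12$ the interval
$[t-1,t+1]$ contains the support of $\chi$. So $\Pop[u](t)=P(t,u_t,\ep)$, where
in $P$ the two integrals are taken over $s\in[-1,1]$ with the weight
$\chi(t+s)$. They are bounded quadratic forms in the history segment that depend
smoothly on $(t,\ep)$. Since $\Theta>0$, the map $P$ is $C^\infty$.

A solution of \eqref{model} would satisfy $g=g_\theta$ with
$\theta=\Theta(g_\theta)\in(0,1)$. But
$\Theta(g_\theta)\le\int\chi g_\theta^2\le\theta^2<\theta$, a contradiction.
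\end{proof}

\begin{thebibliography}{VvG87}
\small

\bibitem[Ano69]{Ano69}
D.~V. Anosov.
\emph{Geodesic flows on closed Riemann manifolds with negative curvature}.
Proc. Steklov Inst. Math. 90. Amer. Math. Soc., 1969.

\bibitem[CKP95]{CKP95}
B.~A. Coomes, H.~Ko\c{c}ak, and K.~J. Palmer.
Rigorous computational shadowing of orbits of ordinary differential equations.
\emph{Numer. Math.}, 69:401--421, 1995.

\bibitem[Eld12]{Eld12}
J.~Eldering.
\emph{Persistence of noncompact normally hyperbolic invariant manifolds in
bounded geometry}. PhD thesis, Utrecht University, 2012. arXiv:1204.1310.

\bibitem[GLY25]{GLY25}
J.~Gimeno, R.~de~la Llave, and J.~Yang.
Persistence of hyperbolic solutions of ODE's under functional perturbations:
Applications to the motion of relativistic charged particles.
arXiv:2503.04567, 2025.

\bibitem[GT01]{GT01}
D.~Gilbarg and N.~S. Trudinger.
\emph{Elliptic partial differential equations of second order}.
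Springer, 2001.

\bibitem[Hen81]{Hen81}
D.~Henry.
\emph{Geometric theory of semilinear parabolic equations}.
Lecture Notes in Math. 840. Springer, 1981.

\bibitem[Lan73]{Lan73}
O.~E. Lanford III.
Bifurcation of periodic solutions into invariant tori: the work of Ruelle and
Takens. In Lecture Notes in Math. 322, pages 159--192. Springer, 1973.

\bibitem[LW95]{LW95}
B.~Lani-Wayda.
Persistence of Poincar\'e mappings in functional differential equations (with
application to structural stability of complicated behavior).
\emph{J. Dynam. Differential Equations}, 7:1--71, 1995.

\bibitem[Nir59]{Nir59}
L.~Nirenberg.
On elliptic partial differential equations.
\emph{Ann. Scuola Norm. Sup. Pisa (3)}, 13:115--162, 1959.

\bibitem[Pal00]{Pal00}
K.~Palmer.
\emph{Shadowing in dynamical systems: Theory and applications}.
Kluwer, 2000.

\bibitem[Per29]{Per29}
O.~Perron.
\"Uber Stabilit\"at und asymptotisches Verhalten der Integrale von
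Differentialgleichungssystemen. \emph{Math. Z.}, 29:129--160, 1929.

\bibitem[Sak90]{Sak90}
K.~Sakamoto.
Invariant manifolds in singular perturbation problems for ordinary differential
equations. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 116:45--78, 1990.

\bibitem[VvG87]{VvG87}
A.~Vanderbauwhede and S.~A. van Gils.
Center manifolds and contractions on a scale of Banach spaces.
\emph{J. Funct. Anal.}, 72:209--224, 1987.

\bibitem[WZ05]{WZ05}
K.~W\'ojcik and P.~Zgliczy\'nski.
Topological horseshoes and delay differential equations.
\emph{Discrete Contin. Dyn. Syst.}, 12:827--852, 2005.

\bibitem[YGL22]{YGL22}
J.~Yang, J.~Gimeno, and R.~de~la Llave.
Persistence and smooth dependence on parameters of periodic orbits in functional
differential equations close to an ODE or an evolutionary PDE.
\emph{J. Differential Equations}, 338:76--127, 2022.

\end{thebibliography}
\end{document}
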